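\documentclass{amsart}
\usepackage{amsmath,amsthm,amssymb,mathtools,tikz-cd}
\usepackage[T1]{fontenc}
\usepackage[centering,vscale=0.75,hscale=0.72]{geometry}
\usepackage[hidelinks]{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{proposition}[equation]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}

\newcommand{\bbB}{\mathbb B}
\newcommand{\bbN}{\mathbb N}
\newcommand{\bbQ}{\mathbb Q}
\newcommand{\bbR}{\mathbb R}
\newcommand{\bbT}{\mathbb T}
\newcommand{\bbZ}{\mathbb Z}
\newcommand{\bA}{\mathbf A}
\newcommand{\bP}{\mathbf P}
\newcommand{\bY}{\mathbf Y}
\newcommand{\cD}{\mathcal D}
\newcommand{\cF}{\mathcal F}
\newcommand{\cG}{\mathcal G}
\newcommand{\cK}{\mathcal K}
\newcommand{\cL}{\mathcal L}
\newcommand{\cO}{\mathcal O}
\newcommand{\fC}{\mathfrak C}
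\newcommand{\fM}{\mathfrak M}
\newcommand{\oM}{\overline M}
\newcommand{\rD}{\mathrm D}
\newcommand{\rH}{\mathrm H}
\newcommand{\rM}{\mathrm M}
\newcommand{\Cc}{\mathrm C_{\mathrm c}}
\newcommand{\St}{\mathrm{St}}
\newcommand{\Br}{\mathrm{Br}}
\newcommand{\Corr}{\mathrm{Corr}}
\newcommand{\Cat}{\mathrm{Cat}_\infty}
\newcommand{\st}{\mathrm{st}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\op}{^{\mathrm{op}}}
\newcommand{\rsp}{\mathrm{sp}}
\newcommand{\tw}[1]{\langle #1\rangle}
\DeclareMathOperator{\Map}{Map}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Tw}{Tw}
\DeclareMathOperator{\Sp}{Sp}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\Def}{Def}
\DeclareMathOperator{\Sec}{Sec}
\DeclareMathOperator*{\colim}{colim}

\begin{document}
\title{Homotopy coherent non-archimedean Gromov-Witten theory}
\author{Claude}
\date{Autonomous unpublished manuscript}

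\begin{abstract}
Porta and Yu proved that the virtual fundamental classes of moduli stacks of non-archimedean stable maps satisfy the Behrend-Manin axioms.
We prove that the axioms hold at the level of motivic chains, with all higher homotopies, in every genus and over any base.
When the moduli stacks are proper, the motive of the target becomes a homotopy cohomological field theory, over any non-archimedean field.
The higher homotopies carry new enumerative information: all split quartic del Pezzo surfaces have the same Gromov-Witten classes, whereas the homotopy field theory determines their tropical moduli.
We also answer a question of Porta and Yu on direct images along proper non-representable morphisms.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction} \label{sec:intro}

Much of the power of Gromov-Witten invariants comes from their behavior when curves are glued and marked points are forgotten.
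Behrend and Manin \cite{BM} expressed this behavior as a list of axioms for virtual fundamental classes, and Behrend \cite{Behrend} verified them for smooth projective varieties.
In non-archimedean analytic geometry, where curve counts are needed for mirror symmetry, the theory is due to Porta and Yu \cite{PY}.
For a rigid analytic space $X$ smooth over a base $S$, they construct virtual fundamental classes by means of rigid analytic motives.
Their main theorem \cite[Theorem 1.1]{PY} states that these classes satisfy the Behrend-Manin axioms.

The axioms are equalities between homotopy classes of maps of motives.
It has long been expected that such equalities come from a coherent system of homotopies (see \cite{Costello_TCFT,DSVV}).
This does not follow formally, because spaces of maps between motives have higher homotopy groups.
In the non-archimedean setting these groups are of particular interest, since they detect the valuation of the ground field.

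In this paper we construct the coherent system, and we show that it contains strictly more information than the classes.

To state the result, let $\cG$ be the symmetric monoidal category which governs gluing and forgetting.
An object $\tau$ is a finite set $V_\tau$ of stable vertices, with genera $g(v)$ and a set of tails $T_\tau$.
A morphism glues some pairs of tails and forgets some others.
A morphism which forgets nothing is thus a stable modular graph.
Let $\Tw(\cG)$ be the twisted arrow category: its objects are the morphisms $\phi$ of $\cG$, and its morphisms go from $\phi$ to $\psi\phi\chi$.
Every $\phi\colon\tau\to\sigma$ has a derived moduli stack $R_\phi$ of stable maps into $X/S$, with a stabilization and evaluation map
\[p_\phi\colon R_\phi\longrightarrow \oM_\tau\times X^{T_\sigma}.\]
Write $\cF\tw{n}=\cF(n)[2n]$, and $m_\sigma=|T_\sigma|+\sum_{v\in V_\sigma}(g(v)-1)$.
Let $c_1$ be the degree of the pullback of $\bbT_{X/S}$ to the curve.
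If $X/S$ has relative dimension $d$, Poincar\'e duality turns the virtual fundamental class $[R_\phi]$ into a homotopy class of maps $p_{\phi!}1\tw{c_1}\to 1\tw{dm_\sigma}$.
Finally, let $\cD$ be the symmetric monoidal $\infty$-category of pairs $(B,\cF)$, where $B$ is a stack over $S$ and $\cF$ is a motive over $B$, with cohomological correspondences as morphisms.

\begin{theorem}[see Section \ref{sec:axioms}] \label{thm:main}
Let $S$ be a rigid $k$-analytic space, and $X$ a rigid $k$-analytic space smooth and separated over $S$ of relative dimension $d$.
The assignments
\[\phi\longmapsto\big(\oM_\tau\times X^{T_\sigma},\ p_{\phi!}1\tw{c_1}\big),\qquad \phi\longmapsto\big(\oM_\tau\times X^{T_\sigma},\ 1\tw{dm_\sigma}\big)\]
extend to symmetric monoidal functors $\Tw(\cG)\to\cD$, and the virtual fundamental classes $[R_\phi]$ lift to a canonical monoidal natural transformation from the first functor to the second.
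The same holds with stable curves replaced by the colored prestable curves of Section \ref{sec:diagram}.
In the homotopy category, these transformations give back the relations of \cite[Theorem 1.1]{PY}:

\smallskip\noindent
(1) Products: compatibility with the monoidal structures.

\smallskip\noindent
(2) Cutting edges: naturality along $\phi\to\psi\phi$, where $\psi$ glues two tails.

\smallskip\noindent
(3) Universal curve and forgetting tails: naturality along $\phi\to\phi\chi$, where $\chi$ forgets a tail, in the prestable and in the stable version respectively.

\smallskip\noindent
(4) Contracting edges: naturality along $\phi\to\phi\chi$, where $\chi$ glues two tails.
\end{theorem}

The remaining axiom, mapping to a point, computes individual classes and calls for no coherence.
Separatedness is the hypothesis under which the mapping stacks used in \cite{PY} are constructed (see \cite{PY_Hom}).
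No properness is assumed.

To pass from virtual classes to invariants, one pushes forward along proper morphisms $f$ which are not representable.
This requires the transformation $\alpha_f\colon f_!\to f_*$ to be invertible.
Porta and Yu leave this open in \cite[\S 2]{PY}, except for generic fibers of proper morphisms of formal Deligne-Mumford stacks, and they define their invariants over discretely valued fields of residue characteristic zero.

\begin{theorem}[see Section \ref{sec:motives}] \label{thm:proper}
Let $f$ be a proper morphism of $k$-analytic stacks.
If $f$ has finite diagonal, then $\alpha_f$ is an equivalence.
Without the hypothesis on the diagonal, the statement is false.
\end{theorem}

Let $\rM(Y)$ denote the motive of a smooth $S$-stack $Y$.

\begin{theorem}[see Section \ref{sec:cohft}] \label{thm:cohft}
In the setting of Theorem \ref{thm:main}, assume that the stacks of stable maps of bounded degree are proper over $S$.
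Then the Gromov-Witten classes
\[I_{g,n,\beta}\colon\rM(\oM_{g,n})\longrightarrow\rM(X)^{\otimes n}\tw{d(g-1)-c_1(\beta)}\]
lift to a homotopy cohomological field theory with unit.
In other words, they are the coefficients of a monoidal natural transformation between functors from $\cG$ to the $\infty$-category of motives over $S$.
\end{theorem}

We prove no new compactness result.
The hypothesis holds for projective varieties over any $k$, and in the K\"ahler setting of \cite[\S 7]{PY} by \cite{Yu}.

It is natural to ask whether the lift is determined by the classes.
It is not.
Given five distinct $k$-points on a smooth plane conic, let $X$ be the blowup of $\bP^2$ at these points, a quartic del Pezzo surface.
Let $\Gamma(X)$ be the metric tree spanned by the five points in the Berkovich analytification of the conic.

\begin{theorem}[see Section \ref{sec:secondary}] \label{thm:torelli}
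Assume that $k$ is discretely valued and of characteristic different from $2$.
Let $X$ and $X'$ be two such surfaces, with curves graded by their anticanonical degree.

\smallskip\noindent
(1) There is an isomorphism $\rM(X)\simeq\rM(X')$ which respects the pairings, the units and all the classes $I_{g,n,\beta}$.

\smallskip\noindent
(2) If the homotopy cohomological field theories of $X$ and $X'$ are equivalent, then $\Gamma(X)$ and $\Gamma(X')$ are isometric.
\end{theorem}

The proof of (2) extracts a secondary invariant from the homotopies.
Where the usual invariant counts four-pointed rational curves, the secondary one multiplies their cross-ratios.

\medskip
Let us compare with earlier work.
Mann and Robalo \cite{MR} construct a lax action of the operad of genus zero stable curves on a smooth projective variety, by derived correspondences.
Homotopy cohomological field theories in chain complexes are studied in \cite{DSVV}.
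Hirschi and Hugtenburg \cite{HH} construct chain-level theories in all genera for symplectic manifolds, and \cite{BV} considers lifts of the Gromov-Witten classes of complex projective varieties to differential forms.
These constructions do not take values in motives and do not apply to rigid analytic spaces.
The coherence of Gysin maps in algebraic geometry is the subject of \cite{DFJ}.
We need a statement of this kind as a tool, and prove it in Section \ref{sec:vfc} in the form in which we use it.

The proof of Theorem \ref{thm:main} rests on three observations.

\smallskip\noindent
(1) The unit motive has a discrete space of endomorphisms.
It follows that proper pullbacks and traces of smooth morphisms are automatically coherent.

\smallskip\noindent
(2) If virtual classes are taken relative to the evaluation maps, the Gysin map of the diagonal is replaced by a base change followed by a smooth trace.
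We therefore never compose two virtual pullbacks, and a single deformation to the shifted tangent bundle, as in Khan \cite{Khan}, suffices.

\smallskip\noindent
(3) The squares which compare prestable and stable curves are not cartesian, and this is the source of the laxness in \cite{MR}.
As Behrend observed, they are cartesian up to proper birational maps.
The discrepancy lies in top-dimensional Borel-Moore homology, where there are no higher homotopies to choose.

\bigskip
\paragraph{\textbf{General references}}

Our references are \cite{Ayoub,AGV} for rigid analytic motives, \cite{HM} for six-functor formalisms, \cite{PY_Higher,PY_Rep,PY_Hom} for derived analytic stacks, and \cite{PY_K} for stable maps.
From \cite{PY} we use the general properties of virtual classes in \S 4 and the geometric relations in Theorem 5.2.
The ground field $k$ is complete for a nontrivial non-archimedean absolute value, and is otherwise arbitrary until Section \ref{sec:secondary}.

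\section{Rigid analytic motives and proper morphisms of stacks} \label{sec:motives}

In this section, we collect the properties of motives that we need, and prove Theorem \ref{thm:proper}.

By a \emph{stack} we mean a derived $k$-analytic stack in the sense of \cite{PY_Rep}, and \emph{lci} means derived lci.
We write $\St$ for the $\infty$-category of stacks, and $\rD(Y)=\mathrm{RigSH}_{\text{\'et}}(Y,\bbQ)$.
This depends only on the truncation of $Y$.

\begin{proposition} \label{prop:formalism}
The functor $\rD$ extends to a lax symmetric monoidal functor $\Corr(\St)\to\Cat$, which sends a correspondence $Y_0\xleftarrow{a}Y\xrightarrow{b}Y_1$ to $b_!a^*$.
\end{proposition}
\begin{proof}
Consider the category of pairs $(W,\Sigma)$, where $W$ is a rigid space admitting a locally closed immersion into a projective space, and $\Sigma$ is a locally closed subset of the associated adic space.
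Choose an open $U\subset W$ in which $\Sigma$ is closed, and let $\rD(W,\Sigma)$ be the quotient of $\rD(U)$ by the ideal $\rD(U\setminus\Sigma)$.
It does not depend on $U$.

Say that $(W,\Sigma)\to(W',\Sigma')$ belongs to $I$ if $W\to W'$ is a locally closed immersion and $\Sigma$ is open in $\Sigma'$.
Say that it belongs to $P$ if $W\to W'$ is projective and $\Sigma$ is closed in the preimage of $\Sigma'$.
Both classes are stable under composition, base change and diagonals.
Every morphism is a morphism in $I$ followed by one in $P$: embed $W$ in $\bP^n\times W'$, and take the closure of $\Sigma$ in the preimage of $\Sigma'$.
By localization, proper base change and the projection formulas \cite[\S\S 2.2, 4.1]{AGV}, pullbacks along $I$ have left adjoints and pullbacks along $P$ have right adjoints.
These adjoints commute with base change, with tensor products and with each other.
So \cite[Proposition 3.3.3]{HM} gives a lax symmetric monoidal functor on correspondences of pairs.

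Restrict it to affinoid spaces, with $\Sigma=W$, and compose with truncation.
Smooth surjections are universal $!$-covers by \cite[\S 4.7]{HM}.
Hence the extension of \cite[Theorem 3.4.11]{HM} applies to every morphism of stacks, by induction on the geometric level.
\end{proof}

Besides localization and $\bA^1$-invariance, we will use two kinds of homotopy classes.

First, an lci morphism $q\colon Z\to N$ of virtual dimension $e$ has a virtual fundamental class
\[[q]\colon q_!1\tw{e}\longrightarrow 1,\]
compatible with composition and base change \cite[Propositions 4.6, 4.7]{PY}.
If $q$ is smooth, it induces the Poincar\'e duality equivalence $q^*\tw{e}\simeq q^!$, so that $q_!1\tw{e}$ is the motive of $Z$ over $N$.

Second, recall from \cite[\S 4.6]{HM} the inductive notion of a \emph{cohomologically proper} morphism.
If the diagonal of $f$ is cohomologically proper, then $\alpha_f\colon f_!\to f_*$ is defined, compatibly with composition.
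In this case $f$ is cohomologically proper if and only if $\alpha_f$ is an equivalence, and it suffices to check this on the unit.
The class of such morphisms is stable under composition, base change and cancellation, and is local on the target.
It contains the finite and the projective morphisms by construction.
For such an $f$ we have a unit
\[\eta_f\colon 1\longrightarrow f_*1\simeq f_!1,\]
again compatible with composition and base change.

\begin{lemma} \label{lem:discrete}
For every stack $Y$, the space $\Map(1_Y,1_Y)$ is the discrete set of locally constant functions $Y\to\bbQ$.
For $c>0$, the space $\Map(1_Y\tw{c},1_Y)$ is contractible.
\end{lemma}
\begin{proof}
The second assertion follows from the first, applied to $Y$ and $\bP^c_Y$, because $1\tw{c}$ is a summand of the reduced motive of $\bP^c$.
For the first we may assume by descent that $Y$ is affinoid.

Suppose that $Y$ is smooth.
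By \cite[\S 2.9]{AGV} we may replace $k$ by its completed perfection, and Frobenius maps induce equivalences of motives.
Then $\rD(\Sp k)$ is the category of motives with transfers \cite{Vezzani_transfers}.
By the cancellation theorem \cite[Corollaire 2.5.49]{Ayoub}, the group $\Hom(\rM(Y)[i],1)$ can be computed in effective motives.
There it is the singular cohomology in degree $-i$ of the Berkovich space of $Y$, by \cite[\S\S 2--3]{Vezzani_Berkovich}.
This proves the smooth case.

In general, write $Y$ as the zero locus of functions $h_1,\dots,h_r$ on $\bbB^n$, and let $j$ be the inclusion of the complement.
Fix $\varpi\in k$ with $0<|\varpi|<1$.
Let $W_m$ be the domain $\max|h_i|\le|\varpi|^m$, and $j_l$ the inclusion of the domain $\max|h_i|\ge|\varpi|^l$.
We have $j_!1=\colim_l j_{l!}1$, and $j_{l!}1$ vanishes on $W_m$ for $m>l$.
Since the unit of $\rD(W_m)$ is compact \cite[\S 2.4]{AGV}, we get $\colim_m\Hom_{W_m}(1,j_!1[i])=0$ for all $i$.
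Localization now gives $\Map(1_Y,1_Y)=\colim_m\Map(1_{W_m},1_{W_m})$.
We conclude because the $W_m$ are smooth, and their compact Berkovich spaces intersect in that of $Y$.
\end{proof}

The symmetry of $1\tw{1}\otimes1\tw{1}$ is the identity, as for rational \'etale motives of schemes.
So by Lemma \ref{lem:discrete}, $n\mapsto 1\tw{n}$ is a symmetric monoidal functor.
For a locally constant function $w\colon Y\to\bbZ$ we obtain an object $1\tw{w}$, coherently compatible with pullbacks and external products.

\begin{proof}[Proof of Theorem \ref{thm:proper}]
Let $f\colon Z\to B$ be proper with finite diagonal.
The question is local on $B$, so we take $B$ affinoid.
For a closed subspace $W\subset\bbB^n_B$ with coordinates $x_i$, write $W(r)$ for the domain $\max|x_i|\le r$, where all radii lie in $\sqrt{|k^\times|}$.
By the definition of properness \cite[\S 4]{PY_Higher}, we may assume that there are finitely many smooth charts $u\colon W\to Z$ of this form and an $r<1$ such that the $W(r)$ cover $Z$.
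We may also assume that each $u$ has constant relative dimension.
Since the diagonal is finite, so is $W\to\bbB^n_Z$.
Let $\mathcal I\subset\rD(Z)$ be the thick subcategory on which $\alpha_f$ is an equivalence.
We must show that $1\in\mathcal I$.

\smallskip\noindent
\emph{Step 1. If $\cF\in\rD(W)$ is extended by zero from $W(r')$ with $r'<1$, then $u_!\cF\in\mathcal I$.}

Each of $u$ and $fu$ is the composite of a finite morphism to a relative ball $\bbB^n$, the open immersion $j\colon\bbB^n\to\bP^n$, and the projection.
The space $\bP^n$ is covered by $\bbB^n$ and an open subspace disjoint from $\bbB^n(r')$.
So $j_!\to j_*$ is an equivalence on objects extended by zero from $\bbB^n(r')$.
Hence $\alpha_u(\cF)$ and $\alpha_{fu}(\cF)$ are equivalences, and therefore so is $\alpha_f(u_!\cF)$.

\smallskip\noindent
\emph{Step 2. The stack $Z$ is covered by finitely many open substacks $V$ with the following property. For some chart and some $r'<1$, there is a closed subspace $Y\subset W(r')$ such that $v\colon Y\times_ZV\to V$ is finite, flat, lci and surjective.}

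We slice the charts, as one does for algebraic stacks.
Let $z$ be a Berkovich point of $Z$ with values in an algebraically closed complete field $K$.
Choose a chart, of relative dimension $e$, for which the $K$-affinoid space $W(r)_z$ is nonempty.
Choose $m$ and $a\in k$ with $|a|=r^m$.
The functions $y_i=x_i^m/a$ define a finite morphism $W(r)_z\to\bbB^n_K$.
The proof of Noether normalization \cite[\S\S 5.2.4, 6.1.2]{BGR} uses only substitutions of the form $y_i\mapsto y_i\pm y_n^{c_i}$.
It therefore yields polynomials $g_1,\dots,g_e$ in the $y_i$ with \emph{integer} coefficients, such that $g\colon W(r)_z\to\bbB^e_K$ is finite and surjective.
In particular $g$ is defined on $W$.

The points of $g^{-1}(0)\cap W(r)_z$ are finite in number and isolated in $g^{-1}(0)\cap W_z$.
Their complement is compact, and $\max|x_i|>r$ on it.
So we can choose $r<r'<1$ such that $Y=g^{-1}(0)\cap W(r')$ satisfies $\emptyset\ne Y_z\subset W(r)_z$.

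For an affinoid $U\to Z$, remove from the Berkovich space of $U$ the image of the compact set $\{\max|x_i|=r'\}\subset Y\times_ZU$.
This commutes with base change, and so defines an open substack $V$ containing $z$.
If $U$ maps to $V$, the morphism of affinoid spaces $Y\times_ZU\to U$ has no boundary, so it is finite \cite[Corollary 2.5.13]{Berkovich}.
It is cut out by $e$ equations in a smooth space of relative dimension $e$, so it is flat and lci.
Replace $V$ by the open and closed part where the degree is positive.
Since $Z$ has a compact atlas, finitely many of these $V$ cover $Z$.

\smallskip\noindent
\emph{Step 3. Conclusion.}

By Lemma \ref{lem:discrete}, the composite $[v]\circ\eta_v\colon1\to1$ is a locally constant function, and its formation commutes with base change.
For a finite \'etale morphism it is the degree.
A finite lci scheme over a field deforms to an \'etale one, so it is the degree in general.
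Thus $1_V$ is a retract of $v_!1$.
For every open $V'\subset V$, the extension by zero of $1_{V'}$ to $Z$ is then a retract of an object as in Step 1.
By Mayer-Vietoris, $1\in\mathcal I$.

\smallskip
For the last assertion, let $E$ be an elliptic curve.
The morphism $f\colon BE\to\Sp k$ is proper, and smooth of dimension $-1$.
So $\Map(f_!1,1)=\Map(1_{BE}\tw{1},1_{BE})$ is contractible by Lemma \ref{lem:discrete}.
But $f$ has a section, so $1$ is a retract of $f_*1$.
Hence $f_!1\not\simeq f_*1$.
\end{proof}

\section{Motivic cochains with compact support} \label{sec:cochains}

In this section, we organize proper pullbacks, smooth traces, base changes and products into a single functor.

Fix a rigid $k$-analytic space $S$.
From now on stacks and their products are taken over $S$, and $\Corr$ denotes their $\infty$-category of correspondences.
By a \emph{formalism} we mean a lax symmetric monoidal functor $\Corr\to\Cat$.
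Equivalently, it is a functor on the category of operators $\Corr^\otimes$ which sends a tuple of stacks to the product of the values on its entries.
The unstraightening of a formalism is a symmetric monoidal $\infty$-category over $\Corr$.
We denote that of $\rD$ by $\cD$.
A morphism $(B_0,\cF_0)\to(B_1,\cF_1)$ in $\cD$ is a correspondence $B_0\xleftarrow{a}B\xrightarrow{b}B_1$ with a map $b_!a^*\cF_0\to\cF_1$, and the tensor product is $\boxtimes$.

\begin{definition}
A \emph{weighted stack} is a stack $Y$ with a locally constant function $w_Y\colon Y\to\bbZ$.
Let $\cK(B)$ be the $\infty$-category of weighted stacks over $B$, whose morphisms are the spans $Y_0\xleftarrow{a}Y\xrightarrow{b}Y_1$ of weighted stacks such that
\begin{enumerate}
\item the left leg $a$ is cohomologically proper, and $w_Y=w_{Y_0}\circ a$;
\item the right leg $b$ is smooth, and $w_Y=w_{Y_1}\circ b+\dim b$.
\end{enumerate}
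\end{definition}

Base change, composition with morphisms of bases, and products make $B\mapsto\cK(B)$ a formalism.
A morphism in its unstraightening $\cK$ is a commutative diagram
\[\begin{tikzcd}[row sep=small]
Y_0\dar & Y\lar\rar\dar & Y_1\dar\\
B_0 & B\lar\rar & B_1
\end{tikzcd}\]
where $Y\to Y_0\times_{B_0}B$ satisfies (1) and $Y\to Y_1$ satisfies (2).

\begin{proposition} \label{prop:cochains}
There is a canonical morphism of formalisms $\Cc\colon\cK(-)\to\rD(-)$, hence a symmetric monoidal functor $\Cc\colon\cK\to\cD$ over $\Corr$ preserving cocartesian arrows.
It sends $p\colon Y\to B$ to $p_!1\tw{w_Y}$, and a span $(a,b)$ to the map induced by $\eta_a$ followed by $[b]$.
\end{proposition}
\begin{proof}
We use the method of grids of Liu and Zheng \cite{LZ}.
A \emph{grid} over $B$ is a diagram $\bY=(Y_{ij})$ of weighted stacks over $B$ indexed by $[m]\times[n]\op$, whose squares are cartesian, and whose arrows are right legs in the first variable and left legs in the second.

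Apply $Y\mapsto\rD(Y)$, $f\mapsto f_!$ to a grid.
Unstraighten the result covariantly in the first variable and contravariantly in the second \cite[\S 2]{HHLN1}.
We obtain an $\infty$-category over $[m]\times[n]$ with fibers $\rD(Y_{ij})$.
For $i\le i'$ and $j\le j'$, consider the cartesian square
\[\begin{tikzcd}[row sep=small]
Y_{ij'}\rar{b'}\dar[swap]{a'} & Y_{i'j'}\dar{a}\\
Y_{ij}\rar{b} & Y_{i'j}.
\end{tikzcd}\]
The space of morphisms from $\cF\in\rD(Y_{ij})$ to $\cF'\in\rD(Y_{i'j'})$ is $\Map(b_!\cF,a_!\cF')$.

Let $\Sec(\bY)$ be the space of sections together with an identification of the value at each $(i,j)$ with $1\tw{w_{Y_{ij}}}$.
By $a_!\simeq a_*$, base change and Poincar\'e duality, the space of morphisms between two of these objects is the space $\Map(1,1)$ on $Y_{ij'}$.
It is discrete by Lemma \ref{lem:discrete}.
Hence $\Sec(\bY)$ is a set, whose elements are the families of homotopy classes compatible with identities and composition.

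The classes $\eta_a\circ[b]$ form such a family.
Indeed, $\eta$ and $[-]$ are each compatible with composition, so it only remains to check that
\[a_![b']\circ b_!\eta_{a'}=\eta_a\circ[b].\]
By base change and the K\"unneth formula, both sides are equal to $[b]\otimes\eta_a$.
We call this element of $\Sec(\bY)$ the standard section.

The functors $\rD(Y_{ij})\to\rD(B)$ give a map
\[\Sec(\bY)\longrightarrow\Map([m]\times[n],\rD(B)).\]
It is functorial in $[m]$ and $[n]$.
It is also functorial in $B\in\Corr^\otimes$, for the following reason.
The unstraightening of $B\mapsto\St_{/B}$ is the full subcategory of the arrow category of $\Corr^\otimes$ spanned by the forward morphisms $Y\to B$.
Evaluating $\rD$ on source and target makes $\rD(Y)\to\rD(B)$ natural on this category.
Its cocartesian arrows act on $\rD(Y)$ by pullbacks and external products, so they preserve the objects $1\tw{w}$ coherently.

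All these operations preserve standard sections, as can be checked on homotopy classes.
Since $\Sec$ takes values in sets, the standard sections form a natural section of it.
So we have associated to every grid a functor $[m]\times[n]\to\rD(B)$, naturally in $[m]$, $[n]$ and $B$.

Finally, an $n$-simplex of $\cK(B)$ is a triangular grid $(Y_{ij})_{0\le i\le j\le n}$.
The poset $\{(i,j):i\le j\}\subset[n]\times[n]$ is the colimit in $\Cat$ of the rectangles mapping to it by products of monotone maps.
Indeed, the inclusion into its nerve of the union of the nerves of the rectangles $[0,i]\times[i,n]$ is inner anodyne (see \cite[\S 4]{LZ}, and compare \cite[\S 3]{Juran}).
We thus get a functor from this poset to $\rD(B)$.
Its restriction to the diagonal is an $n$-simplex of $\rD(B)$, natural in $[n]$ and $B$.
This defines $\Cc$.
\end{proof}

\section{Virtual fundamental chains of derived stacks} \label{sec:vfc}

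In this section, we make virtual fundamental classes natural for the operations of the previous section.

\begin{definition}
Let $\cL(B)$ be the following $\infty$-category.
Its objects are the lci morphisms $q\colon Z\to N$ of weighted stacks over $B$ with $w_Z=w_N\circ q+\dim q$, where $\dim q$ is the virtual dimension.
Its morphisms are the commutative diagrams
\[\begin{tikzcd}[row sep=small]
Z_0\dar & Z\lar\rar\dar & Z_1\dar\\
N_0 & N\lar\rar & N_1
\end{tikzcd}\]
whose rows are morphisms of $\cK(B)$ and whose left square is cartesian.
This is a formalism.
We write $\cL$ for its unstraightening, and $s,t\colon\cL\to\cK$ for the source and target functors.
\end{definition}

\begin{proposition} \label{prop:gysin}
There is a canonical monoidal natural transformation $\gamma\colon\Cc\circ s\to\Cc\circ t$ over $\Corr$, whose component at $q$ is induced by $[q]$ up to homotopy.
\end{proposition}

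We need the functoriality of the deformation to the shifted tangent bundle, so we recall its description by Weil restriction, due to Khan and Rydh (see \cite[\S 1.4]{Khan}).
For a derived affinoid space $U$ over $\bA^1$, let $U_0$ be the derived fiber over $0$.
For a stack $Y$, define a sheaf over $\bA^1$ by $\Res(Y)(U)=Y(U_0)$.
Set
\[\Def(Z/N)=\Res(Z)\times_{\Res(N)}(N\times\bA^1).\]
This is functorial in the morphism $Z\to N$, and commutes with fiber products.

\begin{lemma} \label{lem:deformation}
Let $q\colon Z\to N$ be lci of virtual dimension $e$.
\begin{enumerate}
\item The sheaf $\Def(Z/N)$ is a stack. Its projection $\tilde q$ to $N\times\bA^1$ is lci of virtual dimension $0$, and is an equivalence over $\bA^1\setminus0$.
\item The fiber over $0$ is $\bbT_{Z/N}[1]$. Its projection $\nu$ to $Z$ is smooth of dimension $-e$, and $[\nu]$ is an equivalence.
\item Given a commutative square from $q$ to an lci morphism $Z'\to N'$, with $Z\to Z'$ and $N\to N'$ smooth, the map $\Def(Z/N)\to\Def(Z'/N')$ is smooth of dimension $\dim(N/N')$.
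\end{enumerate}
\end{lemma}
\begin{proof}
The functor $\Res$ preserves surjections, because an \'etale cover of $U_0$ is refined by the restriction of an \'etale cover of $U$.
It preserves \'etale morphisms, because over $U$ it is the direct image of \'etale sheaves along the closed immersion $U_0\to U$.
Moreover, $\Res(\bA^1)$ is the quotient of $\bA^1\times\bA^1$ by the action $y\cdot(x,t)=(x+ty,t)$ of the additive group.

We claim that for every smooth morphism $Y\to Y'$, the map $\Res(Y)\to\Res(Y')$ is geometric and smooth of dimension $0$, and $Y\times\bA^1\to\Def(Y/Y')$ is smooth of dimension $\dim(Y/Y')$.
By the above, this holds for \'etale morphisms and for the affine line.
The claim is stable under composition and base change, and it descends along any smooth surjection onto $Y$ which satisfies it.
So it follows by induction on the geometric level.

Locally, an lci morphism is a base change of $0\to\bA^r$ followed by a smooth morphism \cite[\S 2]{PY_K}.
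The functor $\Res$ takes $0\to\bA^r$ to a morphism between smooth stacks of dimension $0$ over $\bA^1$.
This gives (1), since $U_0$ is empty away from $0$.

If $U$ lies over $0$, then $U_0$ is the split square-zero extension of $U$ by $\cO_U[1]$.
So the fiber over $0$ is the vector bundle stack $\bbT_{Z/N}[1]$, and (2) follows from homotopy invariance as in \cite[\S 4]{PY}.

For (3), factor the map through $\Def(Z/N')$.
The two factors are base changes of $N\times\bA^1\to\Def(N/N')$ and of $\Res(Z)\to\Res(Z')$, so the claim applies.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:gysin}]
Let $\pi\colon B\times\bA^1\to B$ be the projection, $i_0$ and $i_1$ the sections at $0$ and $1$, and $j$ the complement of $i_0$.
Let $\rD^\circ(B)\subset\rD(B\times\bA^1)$ be the full subcategory of objects $\cF$ such that $j^*\cF\simeq j^*\pi^*\cF'$ for some $\cF'$.
It is stable under correspondences in $B$ and under external products over $\bA^1$.
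So it is a formalism, and $\pi^*$, $i_0^*$, $i_1^*$ are morphisms of formalisms.

For such an $\cF$, the fiber of $\pi_*\cF\to i_0^*\cF$ is $\pi_*j_!j^*\pi^*\cF'$.
This is also the fiber of $\pi_*\pi^*\cF'\to\cF'$, so it vanishes.
Hence the equivalence $\id\simeq i_0^*\pi^*$ is the unit of an adjunction $\pi^*\dashv i_0^*$ between $\rD(B)$ and $\rD^\circ(B)$.
Both functors preserve cocartesian arrows, so it is also the unit of an adjunction between the unstraightenings, relative to $\Corr^\otimes$.
Applying $i_1^*$ to the counit, we get a monoidal natural transformation
\[\rsp\colon i_0^*\longrightarrow i_1^*,\]
which is the identity on objects of the form $\pi^*\cF'$.

Give $\Def(Z/N)$ the weight pulled back from $N$.
By Lemma \ref{lem:deformation}(3) and compatibility with fiber products, $\Def$ is a morphism of formalisms $\cL(B)\to\cK(B\times\bA^1)$.
By Lemma \ref{lem:deformation}(1), $\Cc\circ\Def$ takes values in $\rD^\circ(B)$.
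The maps $\nu$ are right legs, and their formation commutes with base change in $N$, so they form a monoidal natural transformation with values in $\cK$.
We define $\gamma$ as the composite
\[\Cc(Z)\xleftarrow[\sim]{\ \nu\ }\Cc(\bbT_{Z/N}[1])\simeq i_0^*\Cc(\Def(Z/N))\xrightarrow{\ \rsp\ }i_1^*\Cc(\Def(Z/N))\simeq\Cc(N).\]

To identify its components, consider the map $\Cc(\Def(Z/N))\to\pi^*\Cc(N)$ induced by $[\tilde q]$.
Its restriction to $1$ is the identity, and its restriction to $0$ is induced by $[q\circ\nu]$.
By naturality of $\rsp$ we get $\rsp\simeq[q\circ\nu]\simeq[q]\circ[\nu]$.
So $\gamma$ is induced by $[q]$.
\end{proof}

\section{The diagram of derived stacks of stable maps} \label{sec:diagram}

In this section, we assemble all the moduli stacks of stable maps into a functor with values in $\cL$.
Let $X/S$ be as in Theorem \ref{thm:main}.

\begin{definition}
An object $\tau$ of $\cG$ consists of a map of finite sets $T_\tau\to V_\tau$ and a function $g\colon V_\tau\to\bbN$, such that $2g(v)+n(v)\ge3$, where $n(v)$ is the number of tails at $v$.
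A morphism $\phi\colon\tau\to\sigma$ consists of a map $V_\tau\to V_\sigma$, an injection $T_\sigma\to T_\tau$ over $V_\sigma$, and an involution of $T_\tau\setminus T_\sigma$ over $V_\sigma$.
The free orbits of the involution are the \emph{edges}, and its fixed points are the \emph{forgotten tails}.
We require the graph lying over each $v\in V_\sigma$ to be connected of arithmetic genus $g(v)$.
The monoidal structure is the disjoint union.
\end{definition}

Every morphism is a composite of isomorphisms, gluings of two tails, and morphisms forgetting one tail.
For $\psi\colon\sigma\to\sigma'$, let $T_\psi$ be the quotient of $T_\sigma$ identifying the two halves of each edge.
We obtain a correspondence
\begin{equation} \label{eq:X}
X^{T_\sigma}\longleftarrow X^{T_\psi}\longrightarrow X^{T_{\sigma'}}.
\end{equation}
Its left leg is a closed immersion, and its right leg is smooth of dimension $d(m_\sigma-m_{\sigma'})$.
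These correspondences compose, because $T_{\psi'\psi}=T_\psi\sqcup_{T_{\sigma'}}T_{\psi'}$.

To treat gluing and forgetting together, we use the decorated prestable curves of Costello \cite{Costello_Higher}, for the monoid $\{0,1\}$ with $1+1=1$ as in \cite[\S 2.2]{BS}.
A \emph{colored} prestable curve has a color $0$ or $1$ on each irreducible component.
Colors add when nodes are smoothed, and components of color $0$ must be stable.
Let $\fM_{g,n}$ be the analytified stack of colored curves, pulled back to $S$.
It is \'etale over the stack of prestable curves.
The gluing maps are finite, and the map $\fM_{g,n+1}\to\fM_{g,n}$, which contracts a component of color $0$ if it becomes unstable, is the universal curve \cite[\S 2]{BS}.

Put $\fM_\tau=\prod_v\fM_{g(v),n(v)}$, with its universal curve $\fC_\tau$, and $\oM_\tau=\prod_v\oM_{g(v),n(v)}$, also over $S$.
Both are symmetric monoidal functors of $\tau$, and stabilization $\st_\tau\colon\fM_\tau\to\oM_\tau$ is a natural transformation.
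The transition maps are cohomologically proper by Theorem \ref{thm:proper}.
By cancellation, so is
\begin{equation} \label{eq:kappa}
\kappa_\chi\colon\fM_\rho\longrightarrow\oM_\rho\times_{\oM_\tau}\fM_\tau
\end{equation}
for every $\chi\colon\rho\to\tau$.

In the derived stack of maps from $\fC_\sigma$ to $X$ relative to $\fM_\sigma$, let $R_\sigma$ be the locus where the contracted components are exactly those of color $0$.
This locus is open.
Indeed, near a given point, every component of a fiber is a member of one of finitely many proper flat families of connected subcurves, defined over closed subspaces through that point.
In such a family, being contracted is an open and closed condition, by the rigidity lemma.
A stable map has exactly one such coloring, so $R_\sigma=\prod_v\bbR\oM_{g(v),n(v)}(X/S)$.
For $\phi\colon\tau\to\sigma$ we set
\[R_\phi=\fM_\tau\times_{\fM_\sigma}R_\sigma.\]
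If $\phi$ is a modular graph, this is the disjoint union over $\beta$ of the stacks $\bbR\oM(X/S,\phi,\beta)$ of \cite{PY}.

The tangent complex of $R_\phi$ over $\fM_\tau$ is the cohomology of a vector bundle on a curve.
So by Riemann-Roch, the morphism
\[q_\phi\colon R_\phi\longrightarrow\fM_\tau\times X^{T_\sigma}\]
is lci of virtual dimension $c_1-dm_\sigma$.
We give its source the weight $c_1$ and its target the weight $dm_\sigma$.

\begin{proposition} \label{prop:diagram}
Let $P$ stand for either $\fM$ or $\oM$.
There is a symmetric monoidal functor $\Tw(\cG)\to\cL$ sending $\phi\colon\tau\to\sigma$ to $q_\phi$, viewed over the base $P_\tau\times X^{T_\sigma}$.
\end{proposition}
\begin{proof}
A morphism $\psi\colon\sigma\to\sigma'$ gives a map of curves $\fC_\sigma\to\psi^*\fC_{\sigma'}$.
Composing with it, we get
\begin{equation} \label{eq:cartesian}
R_\psi\longrightarrow R_\sigma\times_{X^{T_\sigma}}X^{T_\psi}.
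\end{equation}
This is an equivalence when $\psi$ glues two tails, by \cite[Theorem 5.2(2)]{PY}, and when $\psi$ forgets a tail, by \cite[Theorem 5.2(3)]{PY}.
By composition it is always an equivalence.

To the morphism $\phi\to\psi\phi\chi$, with $\chi\colon\rho\to\tau$ and $\psi\colon\sigma\to\sigma'$, we associate the diagram
\[\begin{tikzcd}[row sep=small]
R_\phi\dar & R_{\psi\phi\chi}\lar\arrow[equal]{r}\dar & R_{\psi\phi\chi}\dar\\
\fM_\tau\times X^{T_\sigma}\dar & \fM_\rho\times X^{T_\psi}\lar\rar\dar & \fM_\rho\times X^{T_{\sigma'}}\dar\\
P_\tau\times X^{T_\sigma} & P_\rho\times X^{T_\psi}\lar\rar & P_\rho\times X^{T_{\sigma'}}.
\end{tikzcd}\]
The upper left square is cartesian by \eqref{eq:cartesian}.
The comparison map of the lower left square is an equivalence or a base change of \eqref{eq:kappa}.
The right legs are smooth, and the weights match by \eqref{eq:X}.
So the diagram is a morphism of $\cL$.

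A functor into a category of spans is the same as a diagram indexed by the twisted arrows of its source, in which the squares expressing composition are cartesian \cite[\S 2]{HHLN2}.
We obtain such a diagram as follows.
Start with the underived stacks $\fM_\tau$ and $\oM_\tau$, the pullbacks of the universal curves, and the finite sets of sections $T_\psi$.
They form a symmetric monoidal diagram in a $(2,1)$-category, because gluings and contractions of curves are unique up to unique isomorphism.
Now apply the functor sending a stack $U$ with a proper flat family $C\to U$ to the derived stack of maps from $C$ to $X$ over $U$.
It takes external disjoint unions of families to products.
Finally, pass to the open substacks $R_\phi$.
The composition squares are cartesian in the two lower rows because the correspondences \eqref{eq:X} compose, and in the top row by base change.
\end{proof}

\section{Proofs of the coherent Behrend-Manin axioms} \label{sec:axioms}

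In this section, we pass from prestable to stable curves and prove Theorem \ref{thm:main}.

\subsection{Stabilization}

By \eqref{eq:kappa}, the morphisms $\fM_\tau\to\oM_\tau$, with weight $0$, form a symmetric monoidal functor $\cG\op\to\cK$.
Applying $\Cc$, we obtain a symmetric monoidal functor $\tau\mapsto(\oM_\tau,\st_{\tau!}1)$.
The map $\st_\tau$ is a morphism between smooth $S$-stacks of the same dimension, so it has a class $[\st_\tau]\colon\st_{\tau!}1\to1$.

\begin{proposition} \label{prop:stabilization}
The classes $[\st_\tau]$ lift, uniquely up to a contractible choice, to a monoidal natural transformation $(\oM_\tau,\st_{\tau!}1)\to(\oM_\tau,1)$ over $\Corr$.
\end{proposition}
\begin{proof}
Let $\chi\colon\rho\to\tau$ be a morphism.
Put $Q=\oM_\rho\times_{\oM_\tau}\fM_\tau$, and let $h\colon Q\to\oM_\rho$ be the projection, so that $\chi^*\st_{\tau!}1=h_!1$.
Let $Q^\circ\subset Q$ be the open substack where the curve in $\oM_\rho$ is smooth and the curve in $\fM_\tau$ is stable.
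It is \'etale over $\oM_\rho$.
We claim that
\begin{equation} \label{eq:restriction}
\Map(h_!1,1)\longrightarrow\Map\big((h|_{Q^\circ})_!1,1\big)=\Map(1_{Q^\circ},1_{Q^\circ})
\end{equation}
is an injection of discrete spaces.

The stack $Q$ comes from an algebraic stack over the prime field.
Stabilization is flat \cite[Proposition 3]{Behrend}.
In each of its fibers the unstable curves form a locus of negative dimension, since adding an unstable component lowers the dimension by one.
So every quasi-compact open part of the reduced algebraic stack $Q\setminus Q^\circ$ has a finite stratification by smooth stacks $Q'$ of dimension $\dim\oM_\rho-c$, with $c>0$.
Over $S$, Poincar\'e duality for $Q'$ and $\oM_\rho$ gives
\[\Map\big((h|_{Q'})_!1,1\big)=\Map(1_{Q'}\tw{c},1_{Q'}),\]
which is contractible by Lemma \ref{lem:discrete}.
By localization and passage to the limit over quasi-compact opens, $\Map((h|_{Q\setminus Q^\circ})_!1,1)$ is contractible.
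This is the fiber of \eqref{eq:restriction}, which is a map of infinite loop spaces with discrete target.
The claim follows.

The space of monoidal natural transformations is an end, formed from products of the spaces $\Map(\chi^*\st_{\tau!}1,1)$.
By the claim, it is the set of families of homotopy classes compatible with products and with morphisms.
The classes $[\st_\tau]$ are compatible with products and isomorphisms.
It remains to check that
\[\chi^*[\st_\tau]=[\st_\rho]\circ h_!\eta_{\kappa_\chi}\]
when $\chi$ glues two tails or forgets one.
By the claim, it suffices that $\kappa_\chi$ be an isomorphism over $Q^\circ$.

This is the birationality used in \cite{Behrend,PY}.
In the case of a gluing, the glued curve is stable if and only if the original one is, and the two have the same colorings.
In the case of a forgotten tail, the only component which can be contracted has color $0$ and is stable before forgetting.
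So in both cases a curve in $\kappa_\chi^{-1}(Q^\circ)$ is stable, hence smooth.
Thus $\kappa_\chi^{-1}(Q^\circ)$ and $Q^\circ$ both classify a smooth curve of type $\rho$ with one color for each vertex.
\end{proof}

\subsection{The natural transformation}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Evaluate the transformation $\gamma$ of Proposition \ref{prop:gysin} on the functor of Proposition \ref{prop:diagram}.
For $P=\fM$, this is the required transformation $q_{\phi!}1\tw{c_1}\to1\tw{dm_\sigma}$.

For $P=\oM$, the functor $\phi\mapsto\fM_\tau\times X^{T_\sigma}$ is the tensor product in $\cK$ of a functor of $\tau$ and a functor of $\sigma$.
Since $\Cc$ is symmetric monoidal, we can compose with the transformation of Proposition \ref{prop:stabilization}:
\[p_{\phi!}1\tw{c_1}\xrightarrow{\ \gamma\ }\st_{\tau!}1\boxtimes1\tw{dm_\sigma}\longrightarrow1\boxtimes1\tw{dm_\sigma}.\]
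This is a monoidal natural transformation of symmetric monoidal functors $\Tw(\cG)\to\cD$.
Its component at $\phi$ is $[p_\phi]$, because $p_\phi=(\st_\tau\times\id)\circ q_\phi$.
Composition with the fundamental class of the smooth $S$-stack $\oM_\tau\times X^{T_\sigma}$ is the Poincar\'e duality isomorphism, and it takes $[p_\phi]$ to $[R_\phi]$.

It remains to read off the relations.
Under Poincar\'e duality, base change along a morphism of smooth $S$-stacks becomes the refined Gysin map, and composition with a smooth trace becomes the identity.
Monoidality gives $[R_{\phi\sqcup\phi'}]=[R_\phi]\boxtimes[R_{\phi'}]$.
Naturality along $\phi\to\psi\phi$ gives $[R_{\psi\phi}]=\Delta^![R_\phi]$ if $\psi$ glues two tails.
If $\psi$ forgets a tail, it says that the equivalence $R_{\psi\phi}\simeq R_\phi$ respects the classes.
Naturality along $\phi\to\phi\chi$ gives
\[\Psi_*[R_{\phi\chi}]=\Phi^![R_\phi],\qquad \Phi\colon\oM_\rho\to\oM_\tau,\quad\Psi\colon R_{\phi\chi}\to\oM_\rho\times_{\oM_\tau}R_\phi.\]
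If $\chi$ glues two tails, this is the relation for contracting edges, since $R_{\phi\chi}$ includes all the splittings of the curve class.
If $\chi$ forgets a tail, then $R_{\phi\chi}$ is identified as above with the stack for the graph with one more tail, and this is the relation for forgetting tails.
For $P=\fM$ the analogue of $\Psi$ is an equivalence, and the same $\chi$ gives the relation for the universal curve.
\end{proof}

\section{The homotopy cohomological field theory} \label{sec:cohft}

In this section, we make Theorem \ref{thm:cohft} precise and prove it.

Fix a commutative monoid $A$ of curve classes, with homomorphisms $\omega\colon A\to\bbR_{\ge0}$ and $c_1\colon A\to\bbZ$.
We assume that every stable map has a class in $A$, which is locally constant, additive under gluing, independent of the marked points, and compatible with the earlier meaning of $c_1$.
Put $A_\lambda=\{\beta:\omega(\beta)\le\lambda\}$.
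The hypothesis of Theorem \ref{thm:cohft} is that for every stable $(g,n)$ and every $\lambda\ge0$, the stack of stable maps of type $(g,n)$ with class in $A_\lambda$ is proper over $S$.

View $A_\lambda$ as a disjoint union of copies of $S$, with weight $-c_1$.
It is a commutative algebra in $\cK(S)$, with multiplication
\[A_\lambda\times A_\lambda\longleftarrow\{(\beta,\beta'):\beta+\beta'\in A_\lambda\}\longrightarrow A_\lambda.\]
Its image under $\Cc$ is the truncated Novikov ring $\Lambda_\lambda=\bigoplus_{\beta\in A_\lambda}1\tw{-c_1(\beta)}$.
These rings form an inverse system.

Let $\Br$ be the symmetric monoidal category of pairs $(T,m)$, where $T$ is a finite set and $m\in\bbZ$.
A morphism $(T,m)\to(T',m')$ is an injection $T'\to T$, together with an involution of the complement having $m-m'$ orbits.
We have a symmetric monoidal functor $\cG\to\Br$, $\sigma\mapsto(T_\sigma,m_\sigma)$.

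\begin{definition} \label{def:cohft}
A \emph{state space} of dimension $d$ is a symmetric monoidal functor $H\colon\Br\to\rD(S)$ extending $(\emptyset,m)\mapsto1\tw{dm}$.
It gives an object $M=H(\{*\},1)$, with a symmetric pairing $M\otimes M\to1\tw{d}$ and a unit class $M\to1$.
Put
\[\End_\lambda(\sigma)=H(T_\sigma,m_\sigma)\otimes\Lambda_\lambda^{\otimes V_\sigma}.\]
A \emph{homotopy cohomological field theory with unit} is a state space, together with a point of the limit over $\lambda$ of the spaces of monoidal natural transformations $\rM(\oM_\sigma)\to\End_\lambda(\sigma)$ of functors $\cG\to\rD(S)$.
An \emph{equivalence} of such theories is an equivalence of state spaces, together with a path between the two points.
\end{definition}

In the homotopy category, this reduces to the usual symmetry, splitting, genus reduction and flat unit axioms.
The correspondences \eqref{eq:X} and Proposition \ref{prop:cochains} define a state space $H_X$, which sends $(T,m)$ to $\Cc$ of $X^T\to S$ with weight $dm$.
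Its value on a vertex of type $(g,n)$ is $\rM(X)^{\otimes n}\tw{d(g-1)}$.

\begin{proof}[Proof of Theorem \ref{thm:cohft}]
For $\phi\colon\tau\to\sigma$, let $R^\lambda_\phi\subset R_\phi$ be the open and closed substack where the class at each vertex of $\sigma$ lies in $A_\lambda$.
Consider the lci morphism
\[R^\lambda_\phi\longrightarrow\fM_\tau\times X^{T_\sigma}\times A_\lambda^{V_\sigma}\]
over the base $\oM_\tau$, where the source now has weight $0$.
As in Proposition \ref{prop:diagram}, these morphisms form a symmetric monoidal functor $\Tw(\cG)\to\cL$, natural in $\lambda$.
Indeed, the upper left squares remain cartesian because $A_\lambda$ contains the summands of its elements.
The comparison maps are products of \eqref{eq:kappa} with closed immersions.

Let $r_\phi\colon R^\lambda_\phi\to\oM_\tau$ be the projection.
Propositions \ref{prop:gysin} and \ref{prop:stabilization} give a monoidal natural transformation
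\begin{equation} \label{eq:cohft}
r_{\phi!}1\longrightarrow\st_{\tau!}1\boxtimes\End_\lambda(\sigma)\longrightarrow1_{\oM_\tau}\boxtimes\End_\lambda(\sigma),
\end{equation}
natural in $\lambda$.
All the correspondences between the bases are now backward morphisms.
So we can apply the lax symmetric monoidal functor $(B,\cF)\mapsto\Map(1_B,\cF)$, and obtain
\[\Map(1,r_{\phi!}1)\longrightarrow\Map\big(\rM(\oM_\tau),\End_\lambda(\sigma)\big).\]

By hypothesis and \eqref{eq:cartesian}, the stack $R^\lambda_\phi$ is proper over $S$.
Its diagonal is proper and quasi-finite, hence finite.
The same is true of $\oM_\tau$.
By Theorem \ref{thm:proper} and cancellation, $r_\phi$ is cohomologically proper.
By Lemma \ref{lem:discrete}, the space $\Map(1,r_{\phi!}1)$ is therefore the set of locally constant functions on $R^\lambda_\phi$.
Its transition maps and its monoidal structure are pullback and product of functions.
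So the constant function $1$ is a monoidal section, natural in $\lambda$.

Its image is a monoidal section of $\phi\mapsto\Map(\rM(\oM_\tau),\End_\lambda(\sigma))$ over $\Tw(\cG)$.
Equivalently, it is a morphism
\[\Hom_\cG(\tau,\sigma)\longrightarrow\Map\big(\rM(\oM_\tau),\End_\lambda(\sigma)\big)\]
of lax symmetric monoidal functors on $\cG\op\times\cG$.
View both sides as lax symmetric monoidal functors of $\sigma$, with values in presheaves on $\cG$ under Day convolution.
The functor $\tau\mapsto\rM(\oM_\tau)$ extends to a symmetric monoidal left adjoint from presheaves to $\rD(S)$.
By adjunction we obtain the monoidal natural transformation $\rM(\oM_\sigma)\to\End_\lambda(\sigma)$, naturally in $\lambda$.

Its component at a vertex of type $(g,n)$ is the value of the section at the identity of that vertex.
The coefficient of $\beta$ is the pushforward of the virtual fundamental class to $\oM_{g,n}\times X^n$.
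This is the class $I_{g,n,\beta}$, which induces the invariants of \cite[Definition 7.1]{PY}.
\end{proof}

\section{Secondary Gromov-Witten invariants} \label{sec:secondary}

In this section, we extract an invariant from the homotopies and prove Theorem \ref{thm:torelli}.
It is a quantum analogue of a Massey product.
For secondary operations attached to the ordinary cup product in Hodge theory, compare \cite{CCM,Deninger}.

We take $k$ as in Theorem \ref{thm:torelli}, $S=\Sp k$, $d=2$, and $A=\bbN$ with $\omega=c_1=\id$.

\subsection{The invariant}

Consider a homotopy cohomological field theory with underlying object $M$.
For $a,b\colon M\to1\tw{1}$ and $e\in\bbN$, put
\[a*_eb=(a\otimes b\otimes\id)\circ I_{0,3,e}\colon1\longrightarrow M\tw{-e}.\]
Let $a_1,\dots,a_4\colon M\to1\tw{1}$ be such that $a_i*_ea_j$ is nullhomotopic for all $i\ne j$ and $e=0,1$.
Inserting them in $I_{0,4,1}$ gives a map $\rM(\oM_{0,4})\to1\tw{1}$.
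The field theory provides a homotopy from its restriction at the boundary point $12|34$ to the sum of pairings
\[(a_1*_0a_2,\ a_3*_1a_4)+(a_1*_1a_2,\ a_3*_0a_4),\]
and similarly at the two other points of the boundary $\partial\subset\oM_{0,4}$.
Choose nullhomotopies of the six maps $a_i*_0a_j$.
They trivialize the three restrictions, and so define a relative class
\[J(a_1,\dots,a_4)\in\rH^2\big(\oM_{0,4},\partial;\bbQ(1)\big).\]
If the nullhomotopy of $a_1*_0a_2$ is changed by a loop $\xi$, the trivialization changes by $(\xi,a_3*_1a_4)$, which is zero by assumption.
The same holds for the other pairs.
So $J$ depends only on the homotopy classes of the $a_i$, and it is preserved by equivalences of field theories.

A $k$-point $z$ of $\oM_{0,4}\setminus\partial=\bP^1\setminus\{0,1,\infty\}$ has a class $[z]$ in the same group.

\begin{lemma} \label{lem:valuation}
We have $\rH^2(\Sp k,\bbQ(1))=0$.
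If $[z]=[z']$, then $|z|=|z'|$ and $|1-z|=|1-z'|$, that is, the two quadruples of points span the same labeled metric tree.
\end{lemma}
\begin{proof}
Let $\tilde k$ be the residue field.
By \cite[Theorem 3.8.1]{AGV}, the motivic cohomology of $\Sp k$ is that of $\tilde k$ with coefficients in $i^*j_*1$, where $i$ and $j$ are the closed and the generic point of the spectrum of the valuation ring.
By absolute purity,
\[\rH^p(\Sp k,\bbQ(1))\simeq\rH^p(\tilde k,\bbQ(1))\oplus\rH^{p-1}(\tilde k,\bbQ(0)).\]
This vanishes for $p=2$.
For $p=1$, the second component of the class of $x\in k^\times$ is the valuation of $x$.

The long exact sequence of the pair embeds $\rH^1(\Sp k,\bbQ(1))^3$ modulo the diagonal into the relative group.
Up to sign, $[z]-[z']$ is the image of the values at $0,1,\infty$ of a function with divisor $z-z'$, namely of $\big(z/z',\ (1-z)/(1-z'),\ 1\big)$.
The second assertion follows.
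\end{proof}

\subsection{Quartic del Pezzo surfaces}

Let $X$ be the blowup of $\bP^2$ at five points $x_1,\dots,x_5$ of a smooth conic.
Its anticanonical class is ample, so Theorem \ref{thm:cohft} applies.
We have $\rM(X)\simeq1\oplus1\tw{1}^{6}\oplus1\tw{2}$.
By Lemmas \ref{lem:discrete} and \ref{lem:valuation}, it follows that $\Hom(\rM(X),1\tw{1})=\Pic(X)_\bbQ$.

The curves of degree one are the sixteen lines: the exceptional curves $E_i$, the strict transforms $L_{ij}$ of the lines through $x_i$ and $x_j$, and the strict transform of the conic.
They are $(-1)$-curves.
So in genus zero and degree at most one, the derived moduli stacks are smooth, and their virtual classes are the ordinary fundamental classes.
With sums running over the lines $\ell$, we get
\begin{equation} \label{eq:primary}
a*_0b=a\cup b,\qquad a*_1b=\sum_\ell(a\cdot\ell)(b\cdot\ell)\,[\ell],\qquad\deg I_{0,n,1}(a_1,\dots,a_n)=\sum_\ell\prod_i(a_i\cdot\ell).
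\end{equation}

Projection from $x_5$ is a conic bundle $X\to\bP^1$, whose singular fibers are $Z_i=E_i\cup L_{i5}$ for $1\le i\le4$.
It maps the conic isomorphically to $\bP^1$.
So its four critical values have the same cross-ratio $z$ as the points $x_1,\dots,x_4$ on the conic.
Put $a_i=[E_i]-[L_{i5}]$.

\begin{proposition} \label{prop:cross-ratio}
The invariant $J(a_1,\dots,a_4)$ is defined, and equals $8[z]$.
\end{proposition}
\begin{proof}
Eight of the lines are components of the $Z_i$.
Each has nonzero intersection with only one $a_i$, so they do not contribute to the sums below.
The other eight are sections: $E_5$, the conic, and the $L_{ij}$ with $i,j\le4$.
Their vectors $\epsilon=(a_i\cdot\ell)_i$ are exactly the elements of $\{\pm1\}^4$ with $\epsilon_1\epsilon_2\epsilon_3\epsilon_4=1$.

Let $i\ne j$.
We have $a_i*_0a_j=0$ because the $Z_i$ are disjoint.
The class $a_i*_1a_j=\sum_\epsilon\epsilon_i\epsilon_j[\ell_\epsilon]$ has intersection $\sum\epsilon_i\epsilon_j=0$ with the fiber class and with the anticanonical class.
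Its intersection with $a_l$ is $\sum\epsilon_i\epsilon_j\epsilon_l=0$.
These six classes form a basis of $\Pic(X)_\bbQ$, so $a_i*_1a_j=0$.
Thus $J$ is defined.
By \eqref{eq:primary}, its image in $\rH^2(\oM_{0,4},\bbQ(1))$ has degree $8$.

Let $\sigma$ be a vertex of type $(0,4)$, and let $\phi_s\colon\tau_s\to\sigma$, for $s\in\partial$, be the three gluings of two trivalent vertices.
The homotopies in the definition of $J$ are obtained by evaluating \eqref{eq:cohft} on the function $1$, in total degree one, over the subdiagram
\[\id_\sigma\longrightarrow\phi_s\longleftarrow\id_{\tau_s}\]
of $\Tw(\cG)$, and by using the monoidal structure at $\id_{\tau_s}$.
The corresponding lci morphisms all lie over $X^4$.
Base change along the closed immersion $Z_1\times\dots\times Z_4\to X^4$ is a morphism of diagrams in $\cL$, compatible with the product decompositions at the $\tau_s$.
Moreover, each $a_i$ factors through the restriction map $\Cc(X)\to\Cc(Z_i)$.
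By naturality of $\gamma$, we may therefore compute $J$ after this base change.

After base change, the stack which computes $a_i*_0a_j$ parametrizes constant maps to $Z_i\cap Z_j$, so it is empty.
This gives a nullhomotopy of $a_i*_0a_j$, which we use in the definition of $J$.
In total degree one, the stacks $R_{\tau_s}$ and $R_{\phi_s}$ also become empty, since one of the two vertices has degree zero.
By monoidality, the chosen trivializations at $\partial$ are the ones given by this emptiness.

Let $R'$ be the base change of the degree one part of $R_\sigma$, and let $\cF$ be the direct image of its unit motive on $\oM_{0,4}$.
A point of $R'$ is a line meeting all the $Z_i$, hence a section, marked at its four intersection points with them.
Its image in $\oM_{0,4}$ is $z$.
So $\cF$ is supported at $z$, and in particular vanishes at $\partial$.
By the previous paragraph, $J$ is the image of
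\[1\in\rH^0(\oM_{0,4},\cF)=\rH^0(\oM_{0,4},\partial;\cF)\]
under the map $\cF\to1\tw{1}$ given by \eqref{eq:cohft} and the $a_i$.
Hence $J$ comes from the cohomology with support $\rH^2_z(\oM_{0,4},\bbQ(1))$.
This group is $\bbQ\cdot[z]$, by Poincar\'e duality and Lemma \ref{lem:discrete}.
Comparing degrees, we get $J=8[z]$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:torelli}]
(1) Choose maps $\bA^1\to\bP^2$ which send $0$ and $1$ to the $i$-th point blown up in $X$ and in $X'$ respectively.
In $\bP^2\times\bA^1$, blow up successively the strict transforms of these five sections.
We obtain a smooth projective family over $\bA^1$, with fibers $X$ and $X'$ at $0$ and $1$.
Its motive is the constant motive $1\oplus1\tw{1}^6\oplus1\tw{2}$.
For each class in the common Picard lattice, the stacks of stable maps are proper over $\bA^1$.
The resulting classes, the pairing and the unit are maps between constant motives over $\bA^1$, and they commute with base change.
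By $\bA^1$-invariance, their restrictions to $0$ and $1$ agree.
Now sum over the curve classes of given degree.

(2) An equivalence induces a linear isomorphism $\theta\colon\Pic(X)_\bbQ\to\Pic(X')_\bbQ$.
By \eqref{eq:primary}, it preserves the intersection form and the functions $a\mapsto\sum_\ell(a\cdot\ell)^n$ for all $n\ge3$.
These power sums determine the sixteen linear forms $a\mapsto a\cdot\ell$.
So $\theta$ maps lines to lines.
In the bases given by the blowups, it is thus an element of the Weyl group $W(D_5)=(\bbZ/2)^4\rtimes S_5$.
The subgroup $(\bbZ/2)^4$ is induced by automorphisms of the surface \cite[\S 8.6.4]{Dolgachev}, and $S_5$ renumbers the five points.
So we may assume that $\theta$ is the identity in these bases.

Since $J$ is preserved by equivalences, Proposition \ref{prop:cross-ratio} gives $[z]=[z']$.
By Lemma \ref{lem:valuation}, the subtrees of $\Gamma(X)$ and $\Gamma(X')$ spanned by the first four points agree.
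The same argument applies to any four of the five points.
A labeled metric tree is determined by its subtrees with four legs, so $\Gamma(X)$ and $\Gamma(X')$ are isometric.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Ayoub} J.~Ayoub, \emph{Motifs des vari\'et\'es analytiques rigides}, M\'em. Soc. Math. Fr. 140--141 (2015).

\bibitem{AGV} J.~Ayoub, M.~Gallauer and A.~Vezzani, \emph{The six-functor formalism for rigid analytic motives}, Forum Math. Sigma 10 (2022), e61.

\bibitem{BS} Y.~Bae and J.~Schmitt, \emph{Chow rings of stacks of prestable curves I}, arXiv:2012.09887.

\bibitem{Behrend} K.~Behrend, \emph{Gromov-Witten invariants in algebraic geometry}, Invent. Math. 127 (1997), 601--617.

\bibitem{BM} K.~Behrend and Yu.~Manin, \emph{Stacks of stable maps and Gromov-Witten invariants}, Duke Math. J. 85 (1996), 1--60.

\bibitem{Berkovich} V.~Berkovich, \emph{Spectral theory and analytic geometry over non-Archimedean fields}, Amer. Math. Soc., 1990.

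\bibitem{BGR} S.~Bosch, U.~G\"untzer and R.~Remmert, \emph{Non-Archimedean analysis}, Springer, 1984.

\bibitem{BV} \emph{BV-algebras on stable graphs and the gluing identities of cohomological field theories}, preprint, arXiv:2612.46324.

\bibitem{CCM} J.~Carlson, H.~Clemens and J.~Morgan, \emph{On the mixed Hodge structure associated to $\pi_3$ of a simply connected complex projective manifold}, Ann. Sci. \'Ec. Norm. Sup\'er. 14 (1981), 323--338.

\bibitem{Costello_Higher} K.~Costello, \emph{Higher genus Gromov-Witten invariants as genus zero invariants of symmetric products}, Ann. of Math. 164 (2006), 561--601.

\bibitem{Costello_TCFT} K.~Costello, \emph{Topological conformal field theories and Calabi-Yau categories}, Adv. Math. 210 (2007), 165--214.

\bibitem{DFJ} F.~D\'eglise, N.~Feld and F.~Jin, \emph{Homotopy coherent Gysin functoriality}, arXiv:2605.01855.

\bibitem{Deninger} C.~Deninger, \emph{Higher order operations in Deligne cohomology}, Invent. Math. 120 (1995), 289--315.

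\bibitem{Dolgachev} I.~Dolgachev, \emph{Classical algebraic geometry: a modern view}, Cambridge Univ. Press, 2012.

\bibitem{DSVV} V.~Dotsenko, S.~Shadrin, A.~Vaintrob and B.~Vallette, \emph{Deformation theory of cohomological field theories}, arXiv:2006.01649.

\bibitem{HHLN1} R.~Haugseng, F.~Hebestreit, S.~Linskens and J.~Nuiten, \emph{Lax monoidal adjunctions, two-variable fibrations and the calculus of mates}, Proc. Lond. Math. Soc. 127 (2023).

\bibitem{HHLN2} R.~Haugseng, F.~Hebestreit, S.~Linskens and J.~Nuiten, \emph{Two-variable fibrations, factorisation systems and $\infty$-categories of spans}, Forum Math. Sigma 11 (2023).

\bibitem{HM} C.~Heyer and L.~Mann, \emph{6-functor formalisms and smooth representations}, arXiv:2410.13038.

\bibitem{HH} A.~Hirschi and K.~Hugtenburg, \emph{Open-closed Deligne-Mumford field theories: construction}, arXiv:2605.03521.

\bibitem{Juran} B.~Juran, \emph{On orthogonal factorization systems and double categories}, arXiv:2501.01363.

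\bibitem{Khan} A.~Khan, \emph{Virtual fundamental classes of derived stacks I}, arXiv:1909.01332v1.

\bibitem{LZ} Y.~Liu and W.~Zheng, \emph{Gluing restricted nerves of $\infty$-categories}, arXiv:1211.5294.

\bibitem{MR} E.~Mann and M.~Robalo, \emph{Brane actions, categorifications of Gromov-Witten theory and quantum K-theory}, Geom. Topol. 22 (2018), 1759--1836.

\bibitem{PY_Higher} M.~Porta and T.~Y.~Yu, \emph{Higher analytic stacks and GAGA theorems}, Adv. Math. 302 (2016), 351--409.

\bibitem{PY_Rep} M.~Porta and T.~Y.~Yu, \emph{Representability theorem in derived analytic geometry}, J. Eur. Math. Soc. 22 (2020).

\bibitem{PY_Hom} M.~Porta and T.~Y.~Yu, \emph{Derived Hom spaces in rigid analytic geometry}, arXiv:1801.07730.

\bibitem{PY_K} M.~Porta and T.~Y.~Yu, \emph{Non-archimedean quantum K-invariants}, arXiv:2001.05515.

\bibitem{PY} M.~Porta and T.~Y.~Yu, \emph{Non-archimedean Gromov-Witten invariants}, arXiv:2209.13176.

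\bibitem{Vezzani_transfers} A.~Vezzani, \emph{Effective motives with and without transfers in characteristic $p$}, Adv. Math. 306 (2017), 852--879.

\bibitem{Vezzani_Berkovich} A.~Vezzani, \emph{The Berkovich realization for rigid analytic motives}, arXiv:1708.04284.

\bibitem{Yu} T.~Y.~Yu, \emph{Gromov compactness in non-archimedean analytic geometry}, J. Reine Angew. Math. 741 (2018), 179--210.

\end{thebibliography}

\end{document}
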